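\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
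\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Symp}{\operatorname{Sp}}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Semisimple symmetric squares]{On semisimple symmetric squares of group representations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We answer a question of Serre by showing that a representation of a group in characteristic $p$ can have a semisimple symmetric square without being semisimple. There is such a representation of a finite $p$-solvable group if and only if $p$ divides $2^n+1$ for some $n \geq 1$.
\end{abstract}

\subjclass[2020]{20C20 (20C15; 20C33; 20D10)}

\keywords{Semisimple representation; symmetric square; extraspecial group; Glauberman correspondence}

\maketitle

\tableofcontents

\setlength{\baselineskip}{18pt}

\section*{Introduction}

Let $k$ be an algebraically closed field. Unless stated otherwise, a representation of a group is a finite dimensional representation over $k$. If $k$ has characteristic $0$, a theorem of Chevalley says that tensor products of semisimple representations are semisimple. From now on $k$ has characteristic $p>0$. Serre \cite{S94} proved that Chevalley's theorem still holds when the dimensions are small with respect to $p$. He then established in \cite{S97} a number of converse theorems, in which the dimensions only matter modulo $p$. By theorems 2.4, 5.2.5 and 5.3.1 of ibid, a representation $V$ is semisimple in each of the following cases:
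\begin{enumerate}
\item $V \otimes W$ is semisimple for some $W$ with $\dim W \not\equiv 0 \bmod p$;
\item $\Lambda^2 V$ is semisimple and $\dim V \not\equiv 2 \bmod p$;
\item $\Sym^2 V$ is semisimple and $\dim V \not\equiv -2 \bmod p$.
\end{enumerate}
The examples in \cite{S97} and in its appendix by Feit show that the congruence conditions in (1) and (2) are needed. In his Moursund lectures (lecture 1 of part II of \cite{S98}), Serre asks whether the semisimplicity of $\Sym^2 V$ implies that of $V$, and points out that for this question no counterexample was known. Gelaki \cite{G10} extended the converse theorems to Schur functors in symmetric rigid tensor categories, and showed that they are optimal in that generality. His example for (3) is a purely odd super vector space of dimension $2$, whose symmetric square is zero, so it does not apply to representations of groups. As far as we know, the question had remained open for groups. We show that its answer is negative.

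\begin{theoA}
If $p$ divides $2^n+1$ for some $n \geq 1$, or if $p=7$, then there is a finite group with a representation $V$ such that $\Sym^2 V$ is semisimple and $V$ is not.
\end{theoA}

The first condition says that $2$ has even order modulo $p$. It holds whenever $p \equiv \pm 3 \bmod 8$, and the primes that satisfy it have density $17/24$ by \cite{H66}. Theorem A covers all odd primes below $23$. The smallest example is a representation of $\SL_2(\FF_3)$ of dimension $4$ in characteristic $3$.

Let us call a representation $V$ \emph{exceptional} if $\Sym^2 V$ is semisimple and $V$ is not. A finite group is $p$-solvable if each of its composition factors has order $p$ or order prime to $p$. For these groups, we determine all the characteristics and all the dimensions in which exceptional representations exist (theorem \ref{maintheo}). In particular, the condition on the order of $2$ turns out to be necessary.

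\begin{theoB}
There is a finite $p$-solvable group with an exceptional representation of dimension $d$ if and only if $d \equiv -2 \bmod p$ and there exists $n \geq 1$ such that $p$ divides $2^n+1$ and $2^{n+1} \leq d$. The group can then be chosen to be solvable.
\end{theoB}

For instance, if $p$ is $7$, $23$, $31$ or $47$, then (3) holds for finite $p$-solvable groups with no condition on the dimension. The case $p=7$ of theorem A comes from the sixfold cover of the alternating group $\mathfrak{A}_7$, and shows that $p$-solvability cannot be removed from theorem B. If $p$ is a Fermat prime or $p=7$, we also find the possible dimensions for arbitrary groups: they are all the positive $d \equiv -2 \bmod p$ except $d=p-2$. We do not know whether arbitrary groups have exceptional representations for the odd primes not covered by theorem A.

Our examples for $p \mid 2^n+1$ rest on the fact that the tensor square of the faithful simple representation $A$ of an extraspecial $2$-group is a sum of distinct characters. As in the examples of \cite{S97} for tensor products, we then tensor with a non-semisimple representation of a quotient of order $p$. For the converse, we use partial traces to show that every exceptional representation of a $p$-solvable group leads to a representation whose tensor square behaves like that of $A$. We analyze it using Clifford theory, the Hall-Higman method and the Glauberman correspondence. This analysis is close to the one that Navarro and Robinson \cite{NR12a,NR12b} carried out for simple endotrivial modules of $p$-solvable groups. The classification of finite simple groups is only used in proposition \ref{lietype}, and it is not needed for theorem A or for solvable groups.

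\section{Reminders on finite groups}

If $p=2$, the map $v \mapsto v^2$ is an equivariant semi-linear bijection from $V$ to a subrepresentation of $\Sym^2 V$, so that there are no exceptional representations. We therefore assume in the rest of the article that $p$ is odd. All congruences are modulo $p$, and a $p'$-group is a finite group of order prime to $p$.

The following proposition collects some standard results of Clifford theory (see chapter 8 of \cite{N98}). Item (3) is Green's theorem.

\begin{prop}
\label{clifford}
Let $N$ be a normal subgroup of a finite group $G$.
\begin{enumerate}
\item If $X$ is a semisimple representation of $G$, then $X|_N$ is semisimple. The converse holds if $G/N$ is a $p'$-group.
\item If $G/N$ is a $p'$-group, $X$ is a simple representation of $G$ and $Y$ is a simple summand of $X|_N$, then $\dim X / \dim Y$ divides $[G:N]$.
\item If $G/N$ is a $p$-group and $Y$ is a simple representation of $N$ whose isomorphism class is fixed by $G$, then $Y$ extends to $G$. This extension is the only simple representation of $G$ whose restriction to $N$ contains $Y$.
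\item If $[G:N]=p$, a simple representation of $G$ either remains simple on $N$ or is induced from $N$.
\end{enumerate}
\end{prop}

\begin{prop}
\label{freeorbit}
Let $N$ be a normal $p'$-subgroup of a finite group $G$, and let $X$ be a representation of $G$. If the stabilizer in $G$ of each isotypic component of $X|_N$ is a $p'$-group, then $X$ is semisimple.
\end{prop}

\begin{proof}
Let $X'$ be a subrepresentation of $X$. In each $G$-orbit of isotypic components, choose one component $X_i$. By Maschke's theorem, $X' \cap X_i$ has a complement in $X_i$ that is stable under the stabilizer of $X_i$. The sum of the translates of these complements is a $G$-stable complement of $X'$ in $X$.
\end{proof}

If $g$ is an element of $p$-power order and $X$ is a representation of $\langle g \rangle$, let $b_g(X)$ be the number of Jordan blocks of $g$ on $X$ whose size is prime to $p$. This number is additive in direct sums, and it is at least $1$ if $\dim X \not\equiv 0$.

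\begin{prop}
\label{blocks}
If $X = \oplus_i X_i$ and $g$ permutes the $X_i$, then $b_g(X)$ is the sum of the $b_g(X_i)$ over those $X_i$ that are stable under $g$.
\end{prop}

\begin{proof}
Suppose that the orbit of $X_i$ has length $m>1$, and let $t=g-1$. Since $m$ is a power of $p$, we have $t^m = g^m-1$. The sum of the orbit is therefore $k[t] \otimes_{k[t^m]} X_i$, which is a direct sum of modules of the form $k[t]/(t^{mj})$.
\end{proof}

We say that $X$ is \emph{$g$-invertible} if $b_g(\End X)=1$. Let $\End^0 X$ denote the space of endomorphisms of $X$ of trace zero.

\begin{prop}
\label{invertible}
Let $X$ be $g$-invertible.
\begin{enumerate}
\item We have $\dim X \equiv \pm 1$ and $b_g(X \otimes X)=1$.
\item If $X = \oplus_i X_i$ and $g$ permutes the $X_i$, then one of the $X_i$ is stable under $g$, is $g$-invertible, and satisfies $\dim X_i \equiv \dim X$.
\item If $X = Y \otimes Y'$ as representations of $\langle g \rangle$, then $Y$ and $Y'$ are $g$-invertible.
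\end{enumerate}
\end{prop}

\begin{proof}
The dimension of $\End X$ is prime to $p$, so that $\End X = k \oplus \End^0 X$. Hence $b_g(\End^0 X)=0$ and $(\dim X)^2 \equiv 1$. In addition, $g$ has the same Jordan blocks on $X$ and on $X^*$. This proves (1).

In (2), the $X_i$ that are not stable contribute a multiple of $p$ to $\dim X$. The sum of the $\End X_i$ over the stable $X_i$ is a direct summand of $\End X$. Therefore exactly one stable $X_i$ has dimension prime to $p$, and it is $g$-invertible. In (3), $k$ is a direct summand of $\End Y'$, so that $\End Y$ is a direct summand of $\End X$, of dimension prime to $p$. The same holds for $\End Y'$.
\end{proof}

If $T$ is a $p'$-group, its simple representations correspond to the elements of the set $\Irr(T)$ of its irreducible complex characters. Let $\langle h \rangle$ be a cyclic $p$-group acting on $T$, and let $C$ be the group of fixed points. The following result is the Glauberman correspondence (theorems 13.1 and 13.14 of \cite{I76}). A congruence between characters means that the multiplicities of each irreducible character on the two sides are congruent.

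\begin{theo}
\label{glauberman}
There is a bijection $\chi \mapsto \chi^*$ from the set of elements of $\Irr(T)$ fixed by $h$ to $\Irr(C)$, characterized by $\chi|_C \equiv \pm \chi^*$.
\end{theo}

In particular $1^*=1$, and the bijection commutes with complex conjugation. Note also that if $\chi \in \Irr(T)$ is not fixed by $h$, then the restriction to $C$ of the sum of its orbit is $\equiv 0$.

Let $M$ be a simple representation of $T$ whose character $\chi$ is fixed by $h$, and let $e_\chi \in k[T]$ be the corresponding central idempotent. We get an action of $h$ on $\End M = e_\chi k[T]$.

\begin{prop}
\label{permbasis}
The space $\End M$ has a basis that is permuted by $h$, and the number of elements of this basis that are fixed by $h$ is $\chi^*(1)^2$.
\end{prop}

\begin{proof}
Since $\End M$ is a direct summand of the permutation representation $k[T]$, the sizes of its Jordan blocks are powers of $p$. This gives the basis, and its fixed elements correspond to the blocks of size $1$. For any representation $X$ of $\langle h \rangle$, the number of blocks of size $1$ is the dimension of $X(h) = X^h/(X^h \cap (h-1)X)$.

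If $X=k[T]$, then $X(h)=k[C]$, and the quotient map $k[T]^h \to k[C]$ is the Brauer homomorphism, which forgets the coefficients outside of $C$. It is a ring homomorphism. Since $e_\chi$ is the reduction of $|T|^{-1} \chi(1) \sum_{x \in T} \chi(x^{-1}) x$, and since $|T| \equiv |C|$ and $\chi|_C \equiv \pm \chi^*$, it sends $e_\chi$ to $e_{\chi^*}$. Hence $(\End M)(h) = e_{\chi^*} k[C]$, which has dimension $\chi^*(1)^2$.
\end{proof}

\section{Exceptional representations}

In this section, $G$ is any group. We use partial traces to split subrepresentations, and we deduce from this the shape of an exceptional representation. Let $\sigma$ be the endomorphism of $V \otimes V$ that exchanges the factors. We identify $\Sym^2 V$ and $\Lambda^2 V$ with its eigenspaces.

If $X$, $X'$ and $Y$ are representations of $G$, the trace on $\End Y$ gives an equivariant map
\[ \Tr_Y : \Hom(X \otimes Y, X' \otimes Y) = \Hom(X,X') \otimes \End Y \to \Hom(X,X'). \]
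If $f \in \End Y$, a computation in a basis of $Y$ shows that
\begin{equation}
\label{swap}
\Tr_Y \bigl( (1+\sigma) \circ (\Id \otimes f) \bigr) = \Tr(f) \cdot \Id + f.
\end{equation}
The next two propositions are due to Serre (see \S 2 and \S 5 of \cite{S97}). We include their short proofs.

\begin{prop}
\label{cancel}
Let $X'$ be a subrepresentation of $X$, and assume that $\dim Y \not\equiv 0$. If $X' \otimes Y$ is a direct summand of $X \otimes Y$, then $X'$ is a direct summand of $X$. In particular, if $X \otimes Y$ is semisimple, then so is $X$.
\end{prop}

\begin{proof}
If $r : X \otimes Y \to X' \otimes Y$ is an equivariant retraction, then $(\dim Y)^{-1} \Tr_Y(r)$ is an equivariant retraction $X \to X'$.
\end{proof}

\begin{prop}
\label{minusone}
If $\Sym^2 V$ is semisimple and $W$ is a subrepresentation of $V$ that is not a direct summand, then $\dim W \equiv \dim V/W \equiv -1$.
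\end{prop}

\begin{proof}
Let $r : \Sym^2 V \to \Sym^2 W$ be an equivariant retraction, and let $u : V \otimes W \to W \otimes W$ be the restriction of $r \circ (1+\sigma)$. By \eqref{swap}, the equivariant map $\Tr_W(u) : V \to W$ is multiplication by $\dim W+1$ on $W$. Hence $\dim W \equiv -1$. The same argument applies to $(V/W)^* \subset V^*$, since $\Sym^2 (V^*) = (\Sym^2 V)^*$.
\end{proof}

\begin{theo}
\label{shape}
If $V$ is exceptional, then $V = V_1 \oplus Y$, where $V_1$ is a non-split extension of two simple representations of dimension $\equiv -1$, and $Y$ is a direct sum of simple representations of dimension $\equiv 0$. In particular $V_1$ is exceptional, $\dim V \equiv -2$ and $\dim V \geq 2p-2$.
\end{theo}

\begin{proof}
The symmetric square of every subquotient of $V$ is semisimple. Let $A$ be a simple subrepresentation of the radical of $V$. It is not a direct summand, so that $\dim A \equiv \dim V/A \equiv -1$. Since $\dim V/A \not\equiv -2$, proposition \ref{minusone} implies that $V/A$ is a direct sum of simple representations $B_i$. Let $V_i$ be the inverse image of $B_i$ in $V$. At least one of the extensions $V_i$ is non-split, say $V_1$, and then $\dim B_1 \equiv -1$.

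If $i \neq 1$, then $A$ is not a direct summand of $V_1+V_i$, so that $\dim B_1 + \dim B_i \equiv -1$. Hence $\dim B_i \equiv 0$, and $V_i$ is split by proposition \ref{minusone} again.
\end{proof}

We will also need the following consequence of \eqref{swap}.

\begin{prop}
\label{endsummand}
If $\dim A \not\equiv 0$, then $\End^0 A$ is isomorphic to a direct summand of $\Hom(A \otimes A, \Sym^2 A)$.
\end{prop}

\begin{proof}
The map $f \mapsto (1+\sigma) \circ (\Id \otimes f)$ from $\End^0 A$ to $\Hom(A \otimes A,\Sym^2 A)$ is equivariant. By \eqref{swap}, a left inverse is given by $\Tr_A$ followed by the projection $\End A \to \End^0 A$.
\end{proof}

\section{Extraspecial groups}

In this section, we construct exceptional representations of solvable groups. If $N$ is a normal subgroup of index $p$ in a finite group $G$, let $J$ denote the $2$-dimensional representation of $G/N$ on which a generator has a single Jordan block. Since $\Lambda^2 J$ is trivial, every representation $A$ of $G$ satisfies
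\begin{equation}
\label{cauchy}
\Sym^2(A \otimes J) = (\Sym^2 A \otimes \Sym^2 J) \oplus \Lambda^2 A.
\end{equation}

\begin{prop}
\label{nonsplit}
If $X$ is a representation of $G$ such that $X|_N$ is simple, then $X \otimes J$ is a non-split extension of $X$ by $X$.
\end{prop}

\begin{proof}
We have $\Hom_N(X, X \otimes J)=J$ by Schur's lemma, so that $\Hom_G(X, X \otimes J) = J^G$ has dimension $1$.
\end{proof}

\begin{theo}
\label{example}
If $p$ divides $2^n+1$, there is a solvable group of order $2^{2n+1}p$ that has an exceptional representation of dimension $2^{n+1}$.
\end{theo}

\begin{proof}
Let $q=2^n$ and $U = \FF_{q^2}$, choose $a \in U \setminus \FF_q$, and let $\beta(x,y) = \Tr_{U/\FF_2}(axy^q)$. Let $N$ be the set $U \times \FF_2$ with the group law
\[ (x,s)(y,t) = (x+y, s+t+\beta(x,y)). \]
Commutators in $N$ are given by $\beta(x,y)+\beta(y,x) = \Tr_{U/\FF_2}((a+a^q)xy^q)$. This form is non-degenerate, so that $N$ is extraspecial of order $2q^2$. Take $\zeta \in U^\times$ of order $p$. Since $\zeta^{q+1}=1$, the map $g : (x,s) \mapsto (\zeta x,s)$ is an automorphism of $N$. It fixes no non-zero element of $U$, and hence no non-trivial character of $U$. Let $G = N \rtimes \langle g \rangle$.

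The group $N$ has a unique simple representation $A$ on which its center acts non-trivially. The dimension of $A$ is $q$, and its character vanishes outside the center. Therefore $A \otimes A$ is the direct sum of the $q^2$ characters of $U$, each occurring once. By (3) of proposition \ref{clifford}, $A$ extends to $G$. Let $X_0$ be the line $(A \otimes A)^N$. The other eigenlines of $N$ are permuted freely by $\langle g \rangle$. The space $\Sym^2 A$ is a $g$-stable sum of eigenlines, and its dimension $q(q+1)/2$ is divisible by $p$. It therefore does not contain $X_0$, and $X_0 \subset \Lambda^2 A$.

Let $V = A \otimes J$, which is not semisimple by proposition \ref{nonsplit}. By \eqref{cauchy}, we have $\Sym^2 V = X_0 \oplus X$, where $X|_N$ is a sum of non-trivial characters of $U$. The stabilizer in $G$ of each of these characters is $N$. Hence $X$ is semisimple by proposition \ref{freeorbit}, and so is $\Sym^2 V$.
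\end{proof}

\begin{rema}
If $p=3$ and $n=1$, then $N$ is the quaternion group, $G=\SL_2(\FF_3)$, and $A$ is the standard representation. In this case, $\Sym^2 V$ is the direct sum of the trivial representation and three copies of the Steinberg representation.
\end{rema}

\begin{prop}
\label{enlarge}
Let $G$ be a finite group that has a $p'$-subgroup $H$ of index $p$ and an exceptional representation $V$. For every $j \geq 0$, some extension of $G$ by a finite abelian $2$-group has an exceptional representation of dimension $\dim V + jp$.
\end{prop}

\begin{proof}
Let $\Omega$ be the union of $j$ copies of $G/H$, and let $G' = \mu_4(k)^\Omega \rtimes G$. This group acts on $V$ through $G$, and on $Y = k^\Omega$ by monomial matrices. The representation $V \oplus Y$ is not semisimple, and
\[ \Sym^2(V \oplus Y) = \Sym^2 V \oplus (V \otimes Y) \oplus \Sym^2 Y. \]
Let $\varepsilon_x$, for $x \in \Omega$, be the coordinate characters of $\mu_4(k)^\Omega$. The characters that occur in the last two summands are the $\varepsilon_x$ and the $\varepsilon_x \varepsilon_y$. An element of $G'$ that fixes one of them preserves the corresponding set $\{x\}$ or $\{x,y\}$. Since $p$ is odd, the stabilizers of these sets are $p'$-groups. The last two summands are therefore semisimple by proposition \ref{freeorbit}.
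\end{proof}

\section{Semisimple tensor squares}

Let $G$ be a finite $p$-solvable group, let $g \in G$ be of $p$-power order, and let $A$ be a representation of $G$. We say that the triple $(G,g,A)$ is \emph{special} if $A$ is $g$-invertible, $\dim A \equiv -1$, and $A \otimes A$ is semisimple. This section is devoted to the following result.

\begin{theo}
\label{special}
If $(G,g,A)$ is special, there exists $n \geq 1$ such that $2^n \equiv -1$ and $2^n \leq \dim A$.
\end{theo}

If $p=3$, we can take $n=1$, so we assume in this section that $p \geq 5$. It is enough to treat a special triple for which $\dim A$ is as small as possible. We fix such a triple, and we replace $G$ by its image in $\GL(A)$. Let $Z$ be the group of scalars in $G$, which is a $p'$-group.

\begin{prop}
\label{primitive}
The representation $A$ is simple, and it remains simple on every normal subgroup of $G$ that is not contained in $Z$.
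\end{prop}

\begin{proof}
By proposition \ref{cancel}, $A$ is semisimple. By (2) of proposition \ref{invertible}, one of its simple summands gives a special triple, so that $A$ is simple.

Let $N$ be a normal subgroup of $G$. The isotypic components of $A|_N$ are permuted by $G$. One of them, say $A_1$, is stable under $g$, is $g$-invertible, and has dimension $\equiv -1$. Let $H$ be its stabilizer, and let $X$ be an $H$-stable subspace of $A_1 \otimes A_1$. The sum $\sum_{x \in G/H} xX$ is direct and stable under $G$, and $X$ is a direct summand of it as a representation of $H$. Since $A \otimes A$ is semisimple, $X$ has an $H$-stable complement in $A \otimes A$, and hence in $A_1 \otimes A_1$. The triple $(H,g,A_1)$ is therefore special, and $A_1=A$.

We can now write $A = E \otimes E'$, where $E$ is a simple representation of $N$ and $N$ acts trivially on $E'$. The group $G$ normalizes $\End E \otimes \Id$, so that its elements have the form $x \otimes x'$. Let
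\[ \widetilde{G} = \{ (x,x') \in \SL(E) \times \SL(E') \text{ such that } x \otimes x' \in k^\times G \}. \]
It is a finite central extension of $G/Z$, hence $p$-solvable, and it has the same stable subspaces in $A \otimes A$ as $G$. If we write $g = x \otimes x'$, we can rescale $x$ and $x'$ so that both have $p$-power order. We then get an element $\widetilde{g} = (x,x')$ of $\widetilde{G}$.

By proposition \ref{invertible}, $E$ and $E'$ are $\widetilde{g}$-invertible, and one of them has dimension $\equiv -1$. By proposition \ref{cancel}, $E \otimes E$ and $E' \otimes E'$ are semisimple representations of $\widetilde{G}$. Hence one of $E$ and $E'$ gives a special triple, and the other one must have dimension $1$.
\end{proof}

Since $\dim A > 1$, we have $G \neq Z$. Let $N/Z$ be a minimal normal subgroup of $G/Z$, so that $A|_N$ is simple. If $N/Z$ were a $p$-group, then $N$ would be the direct product of $Z$ and a $p$-group, and its simple representations would have dimension $1$. Since $G$ is $p$-solvable, $N$ is therefore a $p'$-group. The group $N/Z$ is either elementary abelian or a product of non-abelian simple groups.

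For the abelian case, we need a form of the non-modular Hall-Higman theorem (see \cite{HH56} and \cite{Sh65}). We recall the argument, in order to obtain the exact statement that we use.

\begin{prop}
\label{hallhigman}
Let $r \neq p$ be a prime, let $\langle c \rangle$ be a cyclic $p$-group acting on a finite $r$-group $R$, and let $h \in \langle c \rangle$ have order $p$. Let $X$ be a representation of $R \rtimes \langle c \rangle$ over an algebraically closed field of characteristic different from $p$ and $r$. If $X^c=0$ and $[R,h]$ acts non-trivially on $X$, there exists $n \geq 1$ such that $2^n \equiv -1$ and $2^n \leq \dim X$.
\end{prop}

\begin{proof}
Let $e$ be the order of $c$. We argue by induction on $|R|+e+\dim X$. Since $X$ is semisimple, we can assume that it is simple, and also that $R$ acts faithfully. If $X|_R$ is not simple, then $X$ is induced from a representation $X'$ of $R \rtimes \langle c' \rangle$, where $\langle c' \rangle$ is a proper subgroup of $\langle c \rangle$. We have $(X')^{c'} \simeq X^c = 0$, so that $c' \neq 1$ and $h \in \langle c' \rangle$. The group $[R,h]$ is normal in $R \rtimes \langle c \rangle$, so it acts non-trivially on $X'$, and the induction hypothesis applies.

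We can therefore assume that $X|_R$ is simple. The center $Z(R)$ then acts by scalars, so it is cyclic and fixed by $c$. In particular, $R$ is not abelian. We can also assume that $h$ acts trivially on every proper $c$-stable subgroup of $R$. By theorem 5.3.7 of \cite{Go80}, $R$ is then extraspecial, $c$ acts irreducibly on $R/Z(R)$, and $h$ acts non-trivially on it. Hence $\langle c \rangle$ permutes freely the non-trivial elements of $R/Z(R)$.

Write $|R/Z(R)| = r^{2n}$, so that $\dim X = r^n$ and representatives of $R/Z(R)$ form a basis of $\End X$. If $m_1,\hdots,m_e$ are the multiplicities in $X$ of the characters of $\langle c \rangle$, then $\sum_i m_i^2 = \dim (\End X)^c = 1+(r^{2n}-1)/e$. Let $t$ be the number of non-zero $m_i$. We have $1 \leq t \leq e-1$ since $X^c=0$, and
\[ e-1 = e \sum_i m_i^2 - \Bigl( \sum_i m_i \Bigr)^2 = \sum_{i<j} (m_i-m_j)^2 \geq (e-t) \sum_i m_i^2 \geq (e-t)t \geq e-1. \]
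Hence the non-zero $m_i$ are equal to $1$, and $t$ is $1$ or $e-1$. Since $t = \dim X > 1$, we get $r^n = e-1$. This number is even, so that $r=2$.
\end{proof}

If $H$ is a finite group and $r$ is a prime, let $O_r(H)$ and $O_{r'}(H)$ be its largest normal subgroups of order a power of $r$ and of order prime to $r$ respectively.

\begin{prop}
\label{abelian}
If $N/Z$ is abelian, the conclusion of theorem \ref{special} holds.
\end{prop}

\begin{proof}
The group $U=N/Z$ is an $\FF_\ell$-vector space for some prime $\ell \neq p$. Choose a lift $\widetilde{u} \in N$ of each $u \in U$. The center of $N$ is $Z$, so that commutators define a non-degenerate pairing $\omega : U \times U \to k^\times$. The $\widetilde{u}$ span $\End A$, and $N$ acts on them by conjugation through distinct characters. They therefore form a basis of $\End A$, and we can write $\dim A = \ell^m$ with $\dim_{\FF_\ell} U = 2m$. If $\ell=2$, we take $n=m$. Assume from now on that $\ell$ is odd.

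The element $g$ permutes the lines $k \widetilde{u}$. Since $A$ is $g$-invertible, proposition \ref{blocks} gives $U^g=0$. The group $H=G/N$ acts irreducibly on $U$, by the minimality of $N/Z$. It also acts faithfully. Indeed, if $x \in G$ acts trivially on $U$, then $u \mapsto [x,\widetilde{u}]$ is a character of $U$, equal to $\omega(v,\cdot)$ for some $v$, and $\widetilde{v}^{-1}x$ commutes with $N$ and so belongs to $Z$. This implies that $O_\ell(H)=1$.

We claim that $O_p(H)=1$ as well. Let $N'$ be its inverse image in $G$. The image $\mathcal{A}$ of $k[N]$ in $\End(A \otimes A)$ is a semisimple algebra, spanned by the $\widetilde{u} \otimes \widetilde{u}$. Its center is $k$, because $\omega^2$ is non-degenerate. Hence $(A \otimes A)|_N$ is isotypic. By (1) and (3) of proposition \ref{clifford}, $(A \otimes A)|_{N'}$ is a multiple of a simple representation that remains simple on $N$. The image of $k[N']$ is therefore also $\mathcal{A}$. If $x \in N'$, we can thus write
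\[ x \otimes x = \sum_{u \in U} a_u \cdot \widetilde{u} \otimes \widetilde{u} \quad \text{in } \End A \otimes \End A. \]
The left hand side is a tensor of rank $1$ and the $\widetilde{u}$ are linearly independent, so only one $a_u$ is non-zero. Hence $x \in N$, which proves the claim.

Let $c \neq 1$ be the image of $g$ in $H$, let $h \in \langle c \rangle$ have order $p$, and let $K=O_{p'}(H)$. Since $H$ is $p$-solvable and $O_p(H)=1$, the group $K$ contains its centralizer in $H$ (theorem 6.3.2 of \cite{Go80}), so that $[K,h] \neq 1$. For each prime $r$, the number of Sylow $r$-subgroups of $K$ is prime to $p$, and we choose one, $K_r$, that is stable under $c$. If $h$ centralized $K_r$ for all $r \neq \ell$, we would have $K = K_\ell \cdot K^h$. The normal subgroup $[K,h]$ of $K$ would then be contained in $K_\ell$, and hence in $O_\ell(K) \subset O_\ell(H)=1$.

There is therefore a prime $r \neq \ell, p$ such that $[K_r,h] \neq 1$. Proposition \ref{hallhigman}, applied to $R=K_r$ and $X = \overline{\FF}_\ell \otimes U$, gives $n$ such that $2^n \equiv -1$ and $2^n \leq 2m \leq \ell^m$.
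\end{proof}

We turn to the non-abelian case, where we first isolate one simple factor.

\begin{prop}
\label{onefactor}
If $N/Z$ is not abelian, there exist a vector space $M$, a finite subgroup $L$ of $\SL(M)$ and an element $h \in L$ of $p$-power order such that
\begin{enumerate}
\item $L$ has a normal quasi-simple $p'$-subgroup $T_1$ for which $M$ is simple;
\item $M$ is $h$-invertible, $\dim M \equiv -1$ and $\dim M \leq \dim A$;
\item every $L$-stable subspace of $M \otimes M$ of dimension prime to $p$ has an $L$-stable complement.
\end{enumerate}
\end{prop}

\begin{proof}
Write $N/Z = S_1 \times \cdots \times S_s$ with the $S_i$ simple, and let $T_i$ be the derived subgroup of the inverse image of $S_i$. The $T_i$ are quasi-simple, they commute with each other, and $N = Z T_1 \cdots T_s$. Hence $A = M_1 \otimes \cdots \otimes M_s$, where $M_i$ is a faithful simple representation of $T_i$. The group $G$ permutes the $T_i$ transitively, and likewise the subalgebras $\End M_i$ of $\End A$. Each $x \in G$ is therefore a tensor product of isomorphisms $x_i : M_i \to M_{x(i)}$, which are well defined up to scalars.

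Let $M=M_1$, let $G_1$ be the normalizer of $T_1$ in $G$, and let $L$ be the inverse image in $\SL(M)$ of the image of $G_1$ in $\PGL(M)$. This gives (1). Let $h \in L$ be the element of $p$-power order that lifts the image of a generator of $\langle g \rangle \cap G_1$.

In each orbit of $\langle g \rangle$ on $\{1,\hdots,s\}$, choose an index $i$, taking $i=1$ in the orbit of $1$. By proposition \ref{permbasis}, $\End M_i$ has a basis that is permuted by the stabilizer of $i$ in $\langle g \rangle$. Let $d_i$ be the number of its fixed elements, and transport this basis to the rest of the orbit by powers of $g$. The tensor product of all these bases is a basis of $\End A$ permuted by $g$, with $\prod_i d_i$ fixed elements. By proposition \ref{blocks}, this product is $1$, and $b_h(\End M) = d_1 = 1$. In particular $\dim M \equiv \pm 1$. Since $(\dim M)^s = \dim A \equiv -1$, we get (2).

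Let $X \subset M \otimes M$ be as in (3). For each $i$, choose $x \in G$ such that $x(1)=i$, and let $X_i = (x_1 \otimes x_1)(X) \subset M_i \otimes M_i$. This space does not depend on the choice of $x$. Let $Y = X_2 \otimes \cdots \otimes X_s$, with $Y=k$ if $s=1$. The subspace $X \otimes Y$ of $A \otimes A$ is stable under $G$, and hence is a direct summand. It therefore has a $G_1$-stable complement in $(M \otimes M) \otimes Y$. The group of pairs $(x,y) \in L \times \GL(M_2 \otimes \cdots \otimes M_s)$ such that $x \otimes y \in G_1$ acts on $M \otimes M$ and on $Y$, and it surjects onto $L$. Since $\dim Y \not\equiv 0$, proposition \ref{cancel} applied to this group gives (3).
\end{proof}

We use the following consequence of the classification of finite simple groups (see \S 2.5, \S 6.1 and theorem 7.1.2 of \cite{GLS98}, and recall that $p \geq 5$). Let $S$ be a non-abelian simple $p'$-group, and let $P$ be a $p$-subgroup of $\Aut(S)$ of order $f>1$. There exist a simple simply connected algebraic group $\GG$ and a Steinberg endomorphism $F$ of $\GG$ such that $\GG^{F^f}$ is the universal central extension of $S$, and $P$ is generated by the automorphism induced by $F$.

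By a theorem of Tits (theorem 24.17 of \cite{MT11}), $\GG^F$ is perfect unless it is one of the following groups, which we list with their abelianizations.
\[
\begin{array}{cccccccc}
\SL_2(2) & \SU_3(2) & \Symp_4(2) & G_2(2) & {}^2F_4(2) & {}^2B_2(2) & \SL_2(3) & {}^2G_2(3) \\ \hline
\ZZ/2 & (\ZZ/2)^2 & \ZZ/2 & \ZZ/2 & \ZZ/2 & \ZZ/4 & \ZZ/3 & \ZZ/3
\end{array}
\]
In each of these eight cases, $\Out(S)$ is the direct product of the image of $P$ and of a group of order dividing $6$ (theorem 2.5.12 of \cite{GLS98}).

\begin{prop}
\label{lietype}
If $N/Z$ is not abelian, the conclusion of theorem \ref{special} holds.
\end{prop}

\begin{proof}
Let $M$, $L$, $h$ and $T_1$ be as in proposition \ref{onefactor}. Let $S = T_1/Z(T_1)$, and let $Z_L$ be the group of scalars in $L$. An element of $L$ that acts trivially on $S$ centralizes the perfect group $T_1$, so that $L/Z_L$ embeds in $\Aut(S)$. We have $h \neq 1$, since $M$ is $h$-invertible and $\dim M>1$.

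Take $\GG$, $F$ and $f$ as above for $P = \langle h \rangle$, and let $T = \GG^{F^f}$ and $C = \GG^F$. The group $T$ is a $p'$-group, and the natural map $T \to T_1$ is $P$-equivariant. Let $\chi \in \Irr(T)$ be the character of $M$. It is non-trivial and fixed by $F$. By proposition \ref{permbasis}, $\lambda = \chi^*$ is a non-trivial character of $C$ of degree $1$. Hence $C$ is one of the eight groups above, and $L_0 = Z_L T_1 \langle h \rangle$ is a normal subgroup of $L$ of index prime to $p$.

We first show that $\chi^2$ has exactly one irreducible constituent $\psi$ that is fixed by $F$, that $\psi$ has multiplicity $1$, and that
\begin{equation}
\label{psi}
\psi(1) \equiv 1 \quad\text{and}\quad \psi^* = \lambda^2.
\end{equation}
Let $X$ be the sum of those isotypic components of $(M \otimes M)|_{T_1}$ that are stable under $h$. By propositions \ref{blocks} and \ref{invertible}, we have $b_h(X)=1$ and $\dim X \equiv 1$. Since $L_0$ is normal in $L$, the space $X$ is stable under $L$. By (3) of proposition \ref{clifford}, every simple $L_0$-subrepresentation of $X$ remains simple on $Z_L T_1$, and so has dimension prime to $p$. By (2) of ibid, every simple $L$-subrepresentation of $X$ also has dimension prime to $p$, and it is then a direct summand by (3) of proposition \ref{onefactor}. The radical of $X$ is therefore zero, and $X$ is semisimple for $L$, hence for $L_0$. Each simple summand of $X|_{L_0}$ contributes at least $1$ to $b_h(X)$. Hence $X$ is simple for $L_0$, and therefore for $T_1$. Its character is the required $\psi$. The other constituents of $\chi^2$ form non-trivial orbits under $F$, so that $\psi|_C \equiv \chi^2|_C \equiv \lambda^2$. This proves \eqref{psi}.

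The order of $\lambda$ is $2$, $3$ or $4$. If it is $3$, then $\psi^* = \overline{\lambda}$, so that $\psi = \overline{\chi}$. This is impossible, since $\psi(1) \equiv 1$ and $\chi(1) \equiv -1$.

If $\lambda$ has order $4$, then $T$ is the Suzuki group ${}^2B_2(2^f)$, and $\chi$ is not real. The non-real irreducible characters of this group have degree $(2^f-1) \cdot 2^{(f-1)/2}$ (theorem 13 of \cite{Su62}). Since $f$ is a power of $p$, we have $2^f-1 \equiv 1$, and we can take $n=(f-1)/2$.

Suppose finally that $\lambda$ has order $2$. In this case $\GG$ is defined in characteristic $2$, the character $\chi$ is real, and $\psi=1$. Let $B$ be the intersection of $T$ with an $F$-stable Borel subgroup of $\GG$. We have $B = Q \rtimes D$, where $Q$ is an $F$-stable $2$-group and $D$ is abelian of odd order. The double cosets of $B$ in $T$ are indexed by the fixed points of $F^f$ on the Weyl group of $\GG$. Since $F^2$ acts trivially on the Weyl group and $f$ is odd, $F$ preserves each double coset. It therefore acts trivially on $\End_T(\CC[T/B])$, and fixes each irreducible constituent of $\Ind_B^T 1$. The only constituent that $\chi^2$ shares with $\Ind_B^T 1$ is thus $\psi=1$, and
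\[ \langle \chi|_B, \chi|_B \rangle = \langle \chi^2, \Ind_B^T 1 \rangle = 1. \]
Hence $\chi|_B$ is irreducible. Since $B/Q$ is abelian and of order prime to $|Q|$, the restriction $\chi|_Q$ is multiplicity free (corollaries 6.17 and 8.16 of \cite{I76}). Let $\Theta$ be the set of its constituents that are fixed by $F$. By restricting to $Q \cap C$ and applying theorem \ref{glauberman} to $Q$, we get
\[ \sum_{\theta \in \Theta} \pm \theta^* \equiv \pm \lambda|_{Q \cap C}. \]
The $\theta^*$ are distinct, so that $\Theta$ has a single element $\theta$. The other constituents of $\chi|_Q$ form non-trivial orbits under $F$, and therefore $\theta(1) \equiv \chi(1) \equiv -1$. Since $Q$ is a $2$-group, $\theta(1)$ is a power of $2$, and it is at most $\dim M$.
\end{proof}

Propositions \ref{abelian} and \ref{lietype} together prove theorem \ref{special}.

\section{Proof of the main theorem}

We can now establish theorem B, which contains the case $p \mid 2^n+1$ of theorem A. The link with the previous section is the following proposition.

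\begin{prop}
\label{reduction}
If a finite $p$-solvable group has an exceptional representation of dimension $d$, there is a special triple $(G,g,A)$ such that $2 \dim A \leq d$.
\end{prop}

\begin{proof}
Among the finite $p$-solvable groups $G$ and their exceptional representations $V$ of dimension at most $d$, choose a pair for which $|G|+\dim V$ is minimal. By theorem \ref{shape}, there is a non-split exact sequence $0 \to A \to V \to B \to 0$, where $A$ and $B$ are simple of dimension $\equiv -1$.

Let $N$ be a maximal proper normal subgroup of $G$. The restriction of $\Sym^2 V$ to $N$ is semisimple, and hence so is $V|_N$ by minimality. By (1) of proposition \ref{clifford}, $G/N$ is not a $p'$-group, so it has order $p$. By (4) of ibid, $A|_N$ and $B|_N$ are simple. The inflation-restriction sequence shows that the class of $V$ comes from $H^1(G/N,\Hom_N(B,A))$. Hence $\Hom_N(B,A)$ is non-zero. It is then a line, on which $G/N$ acts trivially. Therefore $B \simeq A$, and the above $H^1$ has dimension $1$. By proposition \ref{nonsplit}, we have $V \simeq A \otimes J$.

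By \eqref{cauchy}, the representations $\Lambda^2 A$ and $\Sym^2 A \otimes \Sym^2 J$ are semisimple. Since $\Sym^2 J$ contains copies of $k$ and of $J$, both $\Sym^2 A$ and $\Sym^2 A \otimes J$ are semisimple. In particular, $A \otimes A$ is semisimple. If $X$ is a simple summand of $\Sym^2 A$, then $X|_N$ is not simple by proposition \ref{nonsplit}, so that $X$ is induced from $N$. The representation $\Hom(A \otimes A,\Sym^2 A)$ is therefore induced from $N$ as well.

Take $g \in G \setminus N$ of $p$-power order. We have $b_g(\Hom(A \otimes A,\Sym^2 A))=0$ by proposition \ref{blocks}, and hence $b_g(\End^0 A)=0$ by proposition \ref{endsummand}. This shows that $A$ is $g$-invertible, so that $(G,g,A)$ is special.
\end{proof}

\begin{theo}
\label{maintheo}
There is a finite $p$-solvable group with an exceptional representation of dimension $d$ if and only if $d \equiv -2$ and there exists $n \geq 1$ such that $p$ divides $2^n+1$ and $2^{n+1} \leq d$. The group can then be chosen to be solvable.
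\end{theo}

\begin{proof}
The condition $d \equiv -2$ is necessary by proposition \ref{minusone}, and the existence of $n$ follows from proposition \ref{reduction} and theorem \ref{special}. Conversely, if both conditions hold, then $d = 2^{n+1}+jp$ for some $j \geq 0$. The group of theorem \ref{example} has a $p'$-subgroup of index $p$, and proposition \ref{enlarge} provides a solvable group with an exceptional representation of dimension $d$.
\end{proof}

\begin{coro}
\label{fermat}
If $p$ is a Fermat prime, there is a group with an exceptional representation of dimension $d$ if and only if $d \equiv -2$ and $d \geq 2p-2$.
\end{coro}

\begin{proof}
These conditions are necessary by theorem \ref{shape}. If $p=2^n+1$, then $2^{n+1}=2p-2$, so they are sufficient by theorem \ref{maintheo}.
\end{proof}

It remains to treat the case $p=7$ of theorem A. The order of $2$ modulo $7$ is $3$, so the group cannot be $7$-solvable.

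\begin{prop}
\label{seven}
If $p=7$, the sixfold cover $G=6.\mathfrak{A}_7$ has an exceptional representation of dimension $12$. The conclusion of corollary \ref{fermat} also holds for $p=7$.
\end{prop}

\begin{proof}
Fix a faithful character $\zeta$ of the center of $G$. By \cite{Atlas}, the irreducible complex characters of $G$ with central character $\zeta$ have degrees $6$, $6$, $24$, $24$ and $36$. Let $\alpha_1$ and $\alpha_2$ be the two of degree $6$. The following table, taken from ibid, gives their values on suitable lifts of the conjugacy classes of $\mathfrak{A}_7$, as well as those of three irreducible characters with central character $\zeta^2$. The chosen lift of $2A$ has order $4$.
\[
\begin{array}{c|rrrrrrr}
 & 1A & 2A & 3A,3B & 4A & 5A & 6A & 7A,7B \\ \hline
\alpha_1 & 6 & 0 & 0 & \sqrt{2} & 1 & 0 & -1 \\
\alpha_2 & 6 & 0 & 0 & -\sqrt{2} & 1 & 0 & -1 \\
\beta & 15 & -1 & 0 & -1 & 0 & 2 & 1 \\
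\gamma_1 & 21 & 1 & 0 & -1 & 1 & -2 & 0 \\
\gamma_2 & 21 & -3 & 0 & 1 & 1 & 0 & 0
\end{array}
\]
We read from it that $\Sym^2 \alpha_1 = \Sym^2 \alpha_2 = \gamma_2$ and $\alpha_1 \alpha_2 = \beta + \gamma_1$.

The inverse image $H$ of $\mathfrak{A}_6$ is a $7'$-subgroup of index $7$ in $G$. The group $\mathfrak{A}_6$ has $45$, $80$, $90$ and $144$ elements of order $2$, $3$, $4$ and $5$. The norms of $\alpha_i|_H$ and $\beta|_H$ are thus $(36+180+144)/360=1$ and $(225+45+90)/360=1$. Hence $\beta$ remains irreducible modulo $7$, and the reductions $A_1$ and $A_2$ of $\alpha_1$ and $\alpha_2$ are simple and non-isomorphic. The characters $\gamma_1$ and $\gamma_2$ have defect zero, so their reductions are simple and projective.

We next use the theory of blocks with cyclic defect group (chapter VII of \cite{F82}). A Sylow $7$-subgroup $P$ of $G$ has order $7$. Its centralizer is $Z(G) \times P$, which has index $3$ in its normalizer. The five characters above $\zeta$ therefore form one block, whose Brauer tree has three edges and whose exceptional vertex consists of the two characters of degree $24$. The vertices have total degrees $6$, $6$, $48$ and $36$, and the degrees of two adjacent vertices add up to a multiple of $7$. The tree is thus a star centered at $36$, with edges $A_1$, $A_2$ and a simple representation $D$ of dimension $24$. The projective cover of $A_1$ is then uniserial, with successive factors $A_1,A_2,D,A_1$ or $A_1,D,A_2,A_1$. In both cases, it has a non-semisimple subquotient $V$ whose composition factors are $A_1$ and $A_2$.

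The Brauer character of $\Sym^2 V$ is the reduction of $2\gamma_2+\gamma_1+\beta$. Three of its four composition factors are projective, hence also injective, and they split off. Therefore $\Sym^2 V$ is semisimple, and $V$ is exceptional. Since $12 = 2p-2$, the last assertion follows from theorem \ref{shape} and proposition \ref{enlarge}.
\end{proof}

\end{document}
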